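\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}

\begin{document}

\title{KPZ on torus: Gaussian fluctuations by almost additivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

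\begin{abstract}
We give a short proof of the central limit theorem of Gu and Komorowski for the KPZ equation on a torus. It uses a second moment bound, the Gaussian Poincar\'e inequality and the central limit theorem for i.i.d.\ sums.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Let $\bT^d$ be the unit torus, and let $\xi$ be a centered Gaussian noise on $\R\times\bT^d$ with
\[
\EE[\xi(t,x)\xi(s,y)]=\delta(t-s)R(x-y).
\]
Two kinds of covariance are allowed: (i) $d\geq1$ and $R$ is smooth and nonnegative, with $\int_{\bT^d}R=1$; (ii) $d=1$ and $R=\delta$. Given a probability measure $\nu$ on $\bT^d$, let $\U$ be the It\^o solution of the stochastic heat equation (SHE)
\[
\partial_t\U=\tfrac12\Delta\U+\U\xi,\qquad \U(0,dx)=\nu(dx).
\]
We write $\|\cdot\|$ for the $L^2$ norm of a random variable and $\sd$ for its standard deviation.

\begin{theorem}\label{t.main}
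There are constants $\gamma\geq\frac12$ and $\sigma\geq1$, depending only on $R$ and $d$, such that for every $\nu$ and every $x\in\bT^d$,
\begin{equation}\label{e.clt}
\frac{\log\U(t,x)+\gamma t}{\sqrt t}\Rightarrow N(0,\sigma^2),\qquad\text{as }t\to\infty.
\end{equation}
Moreover, for some $C=C(R,d)$ and all $t\geq3$,
\begin{equation}\label{e.meanvar}
\big|\EE\log\U(t,x)+\gamma t\big|+\big|\sd(\log\U(t,x))-\sigma\sqrt t\,\big|\leq C.
\end{equation}
\end{theorem}

The convergence \eqref{e.clt} is Theorem 1.1 of Gu and Komorowski \cite{GK}. It determines $\gamma$ and $\sigma$, so these are the constants of \cite{GK}. The formulas given for them there play no role in our proof, and we recover them afterwards in Appendix~\ref{s.formulas}.

\subsection{Context}

The function $\log\U$ is the Hopf--Cole solution of the KPZ equation \cite{KPZ}. It is also the free energy of a directed polymer in the environment $\xi$. For white noise on the line its fluctuations have order $t^{1/3}$, see \cite{Co}, whereas on a fixed torus they are diffusive.

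We know of two earlier proofs of \eqref{e.clt}, both reviewed in \cite{GK2}. The original one \cite{GK} shows that the endpoint density of the polymer mixes exponentially fast, by a coupling that goes back to Sinai \cite{Si}. It then solves a Poisson equation for this infinite dimensional Markov process and estimates two Fr\'echet derivatives in order to apply It\^o's formula. The shorter proof of Dunlap, Gu and Komorowski \cite{DGK} replaces the Poisson equation by the Clark--Ocone formula. Both rely on the ergodic theory of the endpoint density, which is derived from uniform upper and lower bounds on the propagator of the SHE, and both end with a martingale central limit theorem.

Our proof of Theorem~\ref{t.main} needs no invariant measure, mixing, corrector, Malliavin calculus or negative moments. We observe that deleting a time strip of length one from the polymer changes the free energy by $O(1)$ in $L^2$ and leaves two independent pieces. The free energy is therefore almost additive in time, and this alone forces Gaussian fluctuations.

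That last implication is known. It is the central limit theorem for defective adapted cocycles of Mathieu and Sisto \cite[Theorem 4.2]{MS}, and we include a short proof based on their dyadic decomposition. Related block arguments have been used for lattice models on cylinders \cite{CD,DK}.

The cost of deleting a strip is controlled by an elementary inequality for Gaussian partition functions, Lemma~\ref{l.gauss}. The idea of bounding $\log\U$ from below through the second moment and the overlap of two replicas appears in Moreno Flores \cite{MF}, who uses Gaussian concentration. Sharper inequalities of the same type as Lemma~\ref{l.gauss} were recently obtained in \cite{LX,Sc} from a deeper convexity theorem for Gaussian functionals. For the bound needed here, the Poincar\'e inequality is enough.

\subsection{Organization of the paper}

Section~\ref{s.ideas} states the two ingredients and explains how to delete a strip. Section~\ref{s.strip} proves the estimate for one strip, and Section~\ref{s.proof} completes the proof of Theorem~\ref{t.main}. Appendix~\ref{s.formulas} contains the formulas for $\gamma$ and $\sigma$. No result of \cite{GK,GK2,DGK} is used.

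\section{Ideas of the proof}\label{s.ideas}

\subsection{Partition functions}

Let $p_t$ be the heat kernel of $\frac12\Delta$ on $\bT^d$, and let $\F_{[s,t]}$ be generated by the noise in $[s,t]\times\bT^d$. The propagator of the SHE is the Wiener chaos series
\begin{equation}\label{e.chaos}
\begin{gathered}
\cZ_{t,s}(x,y)=\sum_{n\geq0}I_n,\\
I_n=\int_{s<t_1<\dots<t_n<t}\int_{\bT^{nd}}\prod_{j=0}^np_{t_{j+1}-t_j}(x_{j+1}-x_j)\prod_{j=1}^n\xi(t_j,x_j)\,dx_jdt_j,
\end{gathered}
\end{equation}
where $(t_0,x_0)=(s,y)$ and $(t_{n+1},x_{n+1})=(t,x)$. We use the following basic facts from the solution theory, see \cite{Kh,Wa}. The kernel $\cZ_{t,s}$ is $\F_{[s,t]}$-measurable, has a version jointly measurable in $(x,y)$ and the noise, and has a law that depends only on $t-s$. For $r<s<t$, almost surely,
\begin{equation}\label{e.comp}
\cZ_{t,r}(x,y)=\int_{\bT^d}\cZ_{t,s}(x,z)\cZ_{s,r}(z,y)\,dz.
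\end{equation}

For probability measures $\mu,\nu$ on $\bT^d$, put
\[
\cZ_{t,s}(\mu,\nu)=\int_{\bT^{2d}}\cZ_{t,s}(x,y)\,\mu(dx)\nu(dy).
\]
As an argument, a point stands for the Dirac mass at that point, and $\one$ stands for Lebesgue measure. Thus $\U(t,x)=\cZ_{t,0}(x,\nu)$. We set $\cZ_{s,s}(\mu,\one)=\cZ_{s,s}(\one,\nu)=1$.

The first ingredient is the only estimate on the SHE that we need.

\begin{proposition}\label{p.strip}
For all $t>0$ and $\mu,\nu$, we have $\cZ_{t,0}(\mu,\nu)>0$ almost surely. The function
\[
K(t):=\sup_{\mu,\nu}\|\log\cZ_{t,0}(\mu,\nu)\|
\]
is bounded on compact subsets of $(0,\infty)$.
\end{proposition}

The proof is in Section~\ref{s.strip}. In particular, we may take the kernels to be nonnegative. Set $K=\sup_{1\leq t\leq2}K(t)$, a constant that depends only on $R$ and $d$.

\subsection{Deleting a strip}

Because Proposition~\ref{p.strip} is uniform in $\mu$ and $\nu$, we never need to know how the polymer enters or leaves a strip.

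\begin{lemma}\label{l.cut}
If $r\leq s<s'\leq t$ and $1\leq s'-s\leq2$, then for all $\mu,\nu$,
\[
\big\|\log\cZ_{t,r}(\mu,\nu)-\log\cZ_{t,s'}(\mu,\one)-\log\cZ_{s,r}(\one,\nu)\big\|\leq K.
\]
\end{lemma}

\begin{proof}
Define random probability measures
\[
\mu'(dx)=\frac{\cZ_{t,s'}(\mu,x)}{\cZ_{t,s'}(\mu,\one)}\,dx,\qquad
\nu'(dy)=\frac{\cZ_{s,r}(y,\nu)}{\cZ_{s,r}(\one,\nu)}\,dy,
\]
with $\mu'=\mu$ if $s'=t$ and $\nu'=\nu$ if $s=r$. By \eqref{e.comp},
\[
\cZ_{t,r}(\mu,\nu)=\cZ_{t,s'}(\mu,\one)\,\cZ_{s',s}(\mu',\nu')\,\cZ_{s,r}(\one,\nu).
\]
The pair $(\mu',\nu')$ is independent of $\F_{[s,s']}$. Conditioning on it and applying Proposition~\ref{p.strip} gives $\|\log\cZ_{s',s}(\mu',\nu')\|\leq K$.
\end{proof}

The second ingredient is the theorem of Mathieu and Sisto, in the following form. It is proved in Section~\ref{s.proof}.

\begin{proposition}\label{p.additive}
For integers $0\leq m<n$, let $X_{m,n}$ be a square integrable, $\F_{[m,n]}$-measurable random variable whose law depends only on $n-m$. Suppose that
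\begin{equation}\label{e.defect}
\|X_{l,n}-X_{l,m}-X_{m,n}\|\leq L,\qquad l<m<n.
\end{equation}
Then there are $\gamma\in\R$ and $\sigma\geq0$ such that
\begin{equation}\label{e.ab}
|\EE X_{0,n}+\gamma n|\leq2L,\qquad|\sd(X_{0,n})-\sigma\sqrt n|\leq4L,\qquad n\geq1,
\end{equation}
and $(X_{0,n}+\gamma n)/\sqrt n\Rightarrow N(0,\sigma^2)$ as $n\to\infty$.
\end{proposition}

We will apply it to $X_{m,n}=\log\cZ_{n,m}(\one,\one)$. Lemma~\ref{l.cut} gives \eqref{e.defect}, and it also shows that changing $\mu$ and $\nu$ costs only $O(1)$.

\section{Free energy of one strip}\label{s.strip}

\subsection{A Gaussian inequality}

Let $g$ be a standard Gaussian vector in $\R^N$, with expectation $\EE$. The Gaussian Poincar\'e inequality \cite[Theorem 3.20]{BLM} states that $\Var f(g)\leq\EE|\nabla f(g)|^2$ for smooth Lipschitz $f$.

\begin{lemma}\label{l.gauss}
Let $\phi,\phi'$ be i.i.d.\ bounded random vectors in $\R^N$, independent of $g$, and let $\E$ be the expectation over them only. Put
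\[
Y=\E\,e^{g\cdot\phi-|\phi|^2/2},\qquad A=\E\,e^{2\phi\cdot\phi'}.
\]
Then $\|\log Y\|\leq4A$.
\end{lemma}

\begin{proof}
We have $\EE Y=1$ and $1\leq\EE Y^2=\E e^{\phi\cdot\phi'}\leq\sqrt A\leq A$. Let $\la\cdot\ra$ denote the Gibbs average, in which each of $\phi,\phi'$ is reweighted by its own factor $e^{g\cdot\phi-|\phi|^2/2}/Y$. The gradient of $\log Y$ in $g$ is $\la\phi\ra$, which is bounded. Hence $V:=\Var\log Y$ and $b:=-\EE\log Y$ are finite, and $b\geq0$ by Jensen's inequality. We bound each of them in terms of the other.

By Jensen's inequality for the Gibbs average,
\[
|\nabla\log Y|^2=\la\phi\cdot\phi'\ra\leq\log\la e^{\phi\cdot\phi'}\ra=\log\big(Y^2\la e^{\phi\cdot\phi'}\ra\big)-2\log Y.
\]
Integrating out $g$ shows that $\EE[Y^2\la e^{\phi\cdot\phi'}\ra]=A$. The Poincar\'e and Jensen inequalities therefore give
\[
V\leq\log A+2b.
\]
On the other hand, $\EE[Y\log Y]\geq0$ because $\EE Y=1$, so
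\[
b\leq\EE[Y\log Y]+b=\Cov(Y,\log Y)\leq\sqrt{AV}.
\]
Together these yield $V\leq A+2\sqrt{AV}\leq3A+V/2$. Thus $V\leq6A$ and $b^2\leq6A^2$, and $\|\log Y\|^2=V+b^2\leq12A^2$.
\end{proof}

\subsection{The second moment}

Let $\widehat\cZ$ be the propagator for the noise $\sqrt2\,\xi$. We recall the usual computation of its second moment.

\begin{lemma}\label{l.second}
The function $t\mapsto\sup_{\mu,\nu}\EE\,\widehat\cZ_{t,0}(\mu,\nu)^2$ is bounded on compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
By Jensen's inequality it suffices to bound $\EE\,\widehat\cZ_{t,0}(x,y)^2=\sum_n2^n\EE I_n^2$. The spatial integral of the product of heat kernels in \eqref{e.chaos} is $p_t(x-y)$. In case (i), the inequality $|R|\leq R(0)$ thus gives
\[
\EE I_n^2\leq p_t(x-y)^2\,\frac{(R(0)t)^n}{n!}.
\]
In case (ii), we use $p_s^2\leq Cs^{-1/2}p_s$, valid for $s$ in a bounded interval, to get
\begin{align*}
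\EE I_n^2&\leq C^{n+1}p_t(x-y)\int_{0<t_1<\dots<t_n<t}\prod_{j=0}^n(t_{j+1}-t_j)^{-1/2}\,dt_1\dots dt_n\\
&=p_t(x-y)\,\frac{(C\sqrt\pi)^{n+1}\,t^{(n-1)/2}}{\Gamma(\frac{n+1}2)}.
\end{align*}
Both bounds are summable against $2^n$, locally uniformly in $t>0$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.strip}}

Fix $t,\mu,\nu$, and put
\[
a=\int_{\bT^{2d}}p_t(x-y)\,\mu(dx)\nu(dy),\qquad Y=a^{-1}\cZ_{t,0}(\mu,\nu).
\]
Note that $0<\min p_t\leq a\leq\max p_t$. This is where the compactness of the torus is used.

We approximate $Y$ by conditioning on finitely many Gaussian coordinates, as one does for Gaussian multiplicative chaos \cite{Be}. Expand the noise on $[0,t]\times\bT^d$ in the real trigonometric basis:
\[
\xi=\sum_{j\geq1}g_je_j.
\]
Here the $g_j$ are independent standard Gaussians that generate $\F_{[0,t]}$. Each $e_j$ is an orthonormal basis function multiplied by the square root of the corresponding Fourier coefficient of $R$, so it is bounded. Since $\int R=1$, we may take $e_1\equiv t^{-1/2}$.

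Let $B$ be a Brownian bridge on $\bT^d$ of duration $t$ whose endpoints $(B_0,B_t)=(y,x)$ have law $a^{-1}p_t(x-y)\mu(dx)\nu(dy)$. Let $\E$ be the expectation over $B$. For $N\geq1$ set
\[
g=(g_1,\dots,g_N),\qquad\phi=(\phi_1,\dots,\phi_N),\qquad\phi_j=\int_0^te_j(s,B_s)\,ds.
\]
We claim that
\begin{equation}\label{e.FK}
Y_N:=\EE[Y\,|\,g_1,\dots,g_N]=\E\,e^{g\cdot\phi-|\phi|^2/2}.
\end{equation}
It suffices to test both sides against $e^{\lambda\cdot g-|\lambda|^2/2}$, $\lambda\in\R^N$, because these functions span a dense subspace of $L^2(g)$. The right side gives $\E e^{\lambda\cdot\phi}$. On the left, testing replaces $\xi$ in \eqref{e.chaos} by $h=\sum_{j\leq N}\lambda_je_j$, by the Cameron--Martin formula. The result is
\[
\sum_{n\geq0}\E\int_{0<t_1<\dots<t_n<t}\prod_{j=1}^nh(t_j,B_{t_j})\,dt_j=\E\,e^{\int_0^th(s,B_s)ds}=\E\,e^{\lambda\cdot\phi},
\]
which proves the claim.

For the noise $\sqrt2\,\xi$, the same identity holds with $\sqrt2\,\phi$ in place of $\phi$. Taking its second moment and using the conditional Jensen inequality, we get
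\[
\E\,e^{2\phi\cdot\phi'}\leq a^{-2}\,\EE\,\widehat\cZ_{t,0}(\mu,\nu)^2.
\]
Lemma~\ref{l.gauss} now bounds $\|\log Y_N\|$ uniformly in $N$. By martingale convergence, $Y_N\to Y$ almost surely. Fatou's lemma then shows that $Y>0$ almost surely and
\[
\|\log\cZ_{t,0}(\mu,\nu)\|\leq|\log a|+4a^{-2}\,\EE\,\widehat\cZ_{t,0}(\mu,\nu)^2.
\]
Lemma~\ref{l.second} finishes the proof. \qed

\section{Proofs of Proposition~\ref{p.additive} and Theorem~\ref{t.main}}\label{s.proof}

\subsection{Proof of Proposition~\ref{p.additive}}

Write $a_n=\EE X_{0,n}$ and $s_n=\sd(X_{0,n})$, and fix an integer $T\geq1$. For $j\geq0$, cut $[0,n]$ at the multiples of $2^jT$, and let $S_j$ be the sum of $X_{l,m}$ over the resulting intervals $[l,m]$. Then $S_j=X_{0,n}$ for large $j$.

The difference $S_{j+1}-S_j$ is a sum of terms of the form appearing in \eqref{e.defect}, one for each odd multiple of $2^jT$ in $(0,n)$. There are at most $n/(2^jT)$ such terms. They depend on the noise in non-overlapping intervals, so they are independent. Hence
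\[
|\EE(S_{j+1}-S_j)|\leq\frac{Ln}{2^jT},\qquad\sd(S_{j+1}-S_j)\leq L\sqrt{\frac n{2^jT}}.
\]
Summing over $j$ gives
\begin{equation}\label{e.dyadic}
|a_n-\EE S_0|\leq\frac{2Ln}T,\qquad\sd(X_{0,n}-S_0)\leq4L\sqrt{\frac nT}.
\end{equation}

Now $S_0$ is a sum of $\lfloor n/T\rfloor$ independent copies of $X_{0,T}$, plus at most one further term, which is bounded in $L^2$ uniformly in $n$. So \eqref{e.dyadic} implies
\[
\limsup_{n\to\infty}\Big|\frac{a_n}n-\frac{a_T}T\Big|\leq\frac{2L}T,\qquad
\limsup_{n\to\infty}\Big|\frac{s_n}{\sqrt n}-\frac{s_T}{\sqrt T}\Big|\leq\frac{4L}{\sqrt T}.
\]
As $T$ is arbitrary, $a_n/n$ and $s_n/\sqrt n$ converge. Call the limits $-\gamma$ and $\sigma$. The last display is then \eqref{e.ab}.

Finally, the central limit theorem for i.i.d.\ sums, applied to $S_0$, and \eqref{e.dyadic} give for $\theta\in\R$
\[
\limsup_{n\to\infty}\Big|\EE\,e^{i\theta(X_{0,n}-a_n)/\sqrt n}-e^{-\theta^2s_T^2/(2T)}\Big|\leq\frac{4L|\theta|}{\sqrt T}.
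\]
Let $T\to\infty$, and use \eqref{e.ab} to replace $a_n$ by $-\gamma n$. \qed

\subsection{Proof of Theorem~\ref{t.main}}

Let $X_{m,n}=\log\cZ_{n,m}(\one,\one)$, which is square integrable by Proposition~\ref{p.strip}. For integers $l<m<n$, delete the strip $[m,m+1]$ from $[l,n]$ and from $[m,n]$. Lemma~\ref{l.cut} gives
\[
\|X_{l,n}-X_{l,m}-X_{m+1,n}\|\leq K,\qquad\|X_{m,n}-X_{m+1,n}\|\leq K.
\]
Thus Proposition~\ref{p.additive} applies with $L=2K$. It provides $\gamma$ and $\sigma$, which depend only on $R$ and $d$.

Next let $t\geq3$ and $n=\lfloor t\rfloor-1$. Deleting first $[n,t]$ and then $[0,1]$, we obtain for all $\mu,\nu$
\begin{equation}\label{e.forget}
\|\log\cZ_{t,0}(\mu,\nu)-X_{1,n}\|\leq2K.
\end{equation}
The variable $X_{1,n}$ has the law of $X_{0,n-1}$, and $2\leq t-(n-1)<3$. Taking $\mu=\delta_x$ proves \eqref{e.clt} and \eqref{e.meanvar}.

It remains to bound $\gamma$ and $\sigma$ from below. Take $\mu=\nu=\one$ and an integer $t$ in \eqref{e.FK}, so that $\log Y=X_{0,t}$. The coordinate $\phi_1=\sqrt t$ is deterministic, so $Y_Ne^{-\sqrt tg_1+t/2}$ is a function of $g_2,\dots,g_N$. Letting $N\to\infty$, we find
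\[
X_{0,t}=\sqrt t\,g_1-\tfrac t2+\log Y^\circ,
\]
where $Y^\circ$ is independent of $g_1$. Since $\EE Y=1$, also $\EE Y^\circ=1$. Therefore $\Var X_{0,t}\geq t$ and, by Jensen's inequality, $\EE X_{0,t}\leq-t/2$. By \eqref{e.ab}, $\sigma\geq1$ and $\gamma\geq\frac12$. \qed

\appendix

\section{Formulas for the constants}\label{s.formulas}

The proof of Theorem~\ref{t.main} is complete. Here we check directly that its constants satisfy the formulas of \cite{GK}. The use of Hilbert's metric in Step 1 follows Rosati \cite{Ro}. The closed form of the corrector in Step 2 is due to \cite{GK2}, and the computation in Step 3 to \cite{DGK}.

From now on $\la\cdot,\cdot\ra$ is the inner product of $L^2(\bT^d)$, and densities are identified with measures. Define
\[
u(t;\nu)=\frac{\cZ_{t,0}(\cdot,\nu)}{\cZ_{t,0}(\one,\nu)},\qquad\cR(f)=\int_{\bT^{2d}}R(x-y)f(x)f(y)\,dxdy,
\]
and, for a continuous probability density $v$,
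\[
\chi_T(v)=\int_0^T\big(\EE\,\cR(u(t;v))-2\gamma\big)\,dt.
\]

\begin{proposition}
The Markov process $u$ has a unique invariant probability measure $\pi$, which is carried by continuous, strictly positive densities. The corrector $\chi=\lim_{T\to\infty}\chi_T$ exists, and
\[
\gamma=\tfrac12\int\cR(v)\,\pi(dv),\qquad\sigma^2=\int\cR\big(v(1-\tfrac12D\chi(v))\big)\,\pi(dv).
\]
Here $D\chi$ is the gradient of the extension of $\chi$ that is homogeneous of degree zero.
\end{proposition}

We use three classical facts.

(a) The kernel $\cZ_{t,s}$ is continuous in $(x,y)$, and $\cZ_{t,0}(x,\one)$ is continuous in $(t,x)\in[0,\infty)\times\bT^d$, see \cite[Chapter 3]{Wa}. By time reversal in \eqref{e.chaos}, $\cZ_{t,s}$ has the same law as its transpose.

(b) For positive continuous functions, let $d_H(f,f')$ be the oscillation of $\log(f/f')$. A continuous kernel $k>0$ maps the probability measures into a set of $d_H$-diameter at most $\Delta=2\log(\max k/\min k)$. By Birkhoff's theorem \cite[Theorem 3.2]{Bu}, it contracts $d_H$ by the factor $\tanh(\Delta/4)$.

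(c) If $F\in\mathbb D^{1,2}$ is $\F_{[0,t]}$-measurable, with Malliavin derivative $\cD F$, then the Clark--Ocone formula \cite[Section 1.3]{Nu} gives
\[
\Var F=\int_0^t\EE\,\cR\big(\EE[\cD_{s,\cdot}F\,|\,\F_{[0,s]}]\big)\,ds.
\]
By \eqref{e.chaos} and Lemma~\ref{l.second}, $\cZ_{t,0}(\mu,\nu)$ is bounded in $\mathbb D^{1,2}$ uniformly in $\mu,\nu$, with derivative $\cZ_{t,s}(\mu,y)\cZ_{s,0}(y,\nu)$ at $(s,y)$.

\begin{proof}
\emph{Step 1: the invariant measure.} By Proposition~\ref{p.strip} and Fubini's theorem, each kernel $\cZ_{t,s}$ is positive almost everywhere. Write $\cZ_{1,0}$ as the composition of $\cZ_{1,1-\eps}$, $\cZ_{1-\eps,\eps}$ and $\cZ_{\eps,0}$. It is positive everywhere as soon as $\cZ_{1,1-\eps}(\cdot,\one)$ and $\cZ_{\eps,0}(\one,\cdot)$ have no zeros. By (a), both functions tend to $1$ uniformly, in probability, as $\eps\to0$. Hence $\min\cZ_{1,0}>0$ almost surely.

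The constants $\Delta_j$ attached by (b) to the kernels $\cZ_{1-j,-j}$ are thus finite and i.i.d. Consider the set of densities proportional to $\cZ_{0,-n}(\cdot,\nu)$ for some $\nu$. These sets decrease in $n$. Their diameters are at most $\Delta_n\prod_{j<n}\tanh(\Delta_j/4)$, so they tend to zero in probability, and by monotonicity almost surely. For densities, $\sup|\log(f/f')|\leq d_H(f,f')$. The sets therefore shrink uniformly to a single continuous positive density $\rho$, whose law we call $\pi$.

It follows that $u(t;\nu)\Rightarrow\pi$ in $C(\bT^d)$ for every $\nu$. Evolving $\rho$ up to time $t$ gives the analogous limit at time $t$, which again has law $\pi$. So $\pi$ is invariant, and the convergence shows that it is the only invariant probability measure.

\emph{Step 2: $\gamma$ and the corrector.} The process $Z_t=\cZ_{t,0}(\one,\nu)$ is a positive continuous martingale. By It\^o's formula, $\log Z_t=M_t-\frac12[M]_t$, where $M$ is a local martingale with quadratic variation $[M]_t=\int_0^t\cR(u(s;\nu))\,ds$. For localizing times $\tau$, the conditional Jensen inequality gives
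\[
\tfrac12\EE[M]_{t\wedge\tau}=-\EE\log Z_{t\wedge\tau}\leq-\EE\log Z_t<\infty.
\]
Thus $M$ is a true martingale, and
\begin{equation}\label{e.ito}
-\EE\log\cZ_{t,0}(\one,\nu)=\tfrac12\int_0^t\EE\,\cR(u(s;\nu))\,ds.
\end{equation}
By \eqref{e.forget} and \eqref{e.ab}, the left side is $\gamma t+O(1)$ uniformly in $\nu$. Integrating against $\pi(d\nu)$ and letting $t\to\infty$ gives the formula for $\gamma$. In particular, $\int\chi_T\,d\pi=0$.

By (a), $\cZ_{T,0}(\one,v)$ has the law of $\cZ_{T,0}(v,\one)=\cZ_{T,0}(\one,\one)\la v,u(T;\one)\ra$. Hence \eqref{e.ito} yields
\[
\chi_T(v)=\chi_T(\one)-2\,\EE\log\la v,u(T;\one)\ra.
\]
For $T\geq3$ the last logarithm has $L^2$ norm at most $4K$, by \eqref{e.forget}. By Step 1 its mean therefore converges, boundedly in $v$, to
\[
\psi(v):=\int\log\la v,w\ra\,\pi(dw).
\]
Since $\int\chi_T\,d\pi=0$, we conclude that $\chi_T(v)\to\chi(v)=2\int\psi\,d\pi-2\psi(v)$.

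The homogeneous extension of $\chi$ is $2\int\psi\,d\pi-2\psi(v)+2\log\la v,\one\ra$. At a strictly positive continuous density $v$ we may differentiate under the integral, because $\la v,w\ra\geq\min v$. This gives
\[
v\big(1-\tfrac12D\chi(v)\big)=\int\frac{vw}{\la v,w\ra}\,\pi(dw)=:\Psi(v).
\]

\emph{Step 3: $\sigma$.} Put $F_\nu=\int\log\cZ_{t,0}(w,\nu)\,\pi(dw)$. By \eqref{e.forget} and \eqref{e.ab}, $t^{-1}\Var F_\nu\to\sigma^2$ uniformly in $\nu$. Let $F^\eps_\nu$ be defined in the same way with $\log(\eps+\cdot)$ in place of $\log$. Then $F^\eps_\nu\in\mathbb D^{1,2}$, and $F^\eps_\nu\to F_\nu$ in $L^2$ as $\eps\downarrow0$. Moreover,
\[
0\leq\cD_{s,\cdot}F^\eps_\nu\ \uparrow\ \int\frac{u(s;\nu)\,\tilde w}{\la u(s;\nu),\tilde w\ra}\,\pi(dw),\qquad\tilde w:=\frac{\cZ_{t,s}(w,\cdot)}{\cZ_{t,s}(w,\one)}.
\]
When $w$ is sampled from $\pi$ independently of the noise, $\tilde w$ is independent of $\F_{[0,s]}$, and it has law $\pi$ by (a) and invariance. The conditional expectation of the limit given $\F_{[0,s]}$ is therefore $\Psi(u(s;\nu))$. Since $R\geq0$, (c) and monotone convergence give
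\[
\Var F_\nu=\int_0^t\EE\,\cR\big(\Psi(u(s;\nu))\big)\,ds.
\]
Integrating against $\pi(d\nu)$, dividing by $t$ and letting $t\to\infty$, we obtain $\sigma^2=\int\cR(\Psi(v))\,\pi(dv)$.
\end{proof}

\end{document}
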